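\documentclass[a4paper,10pt,twoside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,theorem}

\title{Operads up to Homotopy and\\ $L_\infty$-Algebras by Universal Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\note}{\textbf}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\tot}{{\pmb{\oplus}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremheaderfont{\scshape}
\theorembodyfont{\itshape}
\theoremstyle{change}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pp}[Tm]{Proposition}
\newtheorem{Lm}[Tm]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{Cv}[Tm]{Convention}
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
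\newtheorem{Rm}[Tm]{Remark}
\newenvironment{Pf}{\par\noindent{\scshape Proof}\ }%
{\hspace*{\fill}{\scshape QED}\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Abstract}

Van der Laan proved that the total space of an operad up to homotopy is
naturally an $L_\infty$-algebra, and that the brackets pass to the
coinvariants. We derive this from the universal property of the `cofree'
cooperad, without a combinatorial identity or a sign to check. The total
space and its coinvariants are the values of one functor on the cooperads
$\Ass^*$ and $\Com^*$, and the quotient map is induced by $\Ass\to\Com$. The
dual argument and one explicit homotopy prove his second theorem: up to quasi
isomorphism, the $L_\infty$-algebra of deformations of an operad map
$Q\to P$ does not depend on the cofibrant resolution of $Q$.

\subsection{Motivation}

The $L_\infty$-structure of Van der Laan \cite{Laan} rests on a map $i$ from
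a symmetric coalgebra to the total space of a `cofree' cooperad, defined as a
sum over planar trees. Four things have to be known about this sum. Its
values are invariant under tree automorphisms, it passes to coinvariants, it
commutes with coderivations, and it commutes with morphisms. Merkulov and
Vallette \cite{MV1} extend this route to properads.

Our observation is that $i$ becomes a \emph{morphism of cooperads} when the
symmetric coalgebra is tensored with $\Ass^*$. A morphism into a `cofree'
cooperad can be defined on cogenerators, and identities can be tested there.
All four properties then follow from one short argument, Proposition
\ref{Pp:main}, which works for any cooperad in place of $\Ass^*$.

For the deformation algebra of an operad map there are other constructions.
Markl \cite{Markl} uses symmetric braces. Kontsevich and Soibelman \cite{KS}
and Merkulov and Vallette \cite{MV2} view the maps out of a free object as a
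formal dg manifold, and Fresse, Turchin and Willwacher \cite{FTW} use this
geometric language in their study of maps of cooperads. Independence of the
resolution is obtained in \cite{Laan} from the perturbation of
$L_\infty$-maps and a spectral sequence. In \cite{MV2} the complex is treated
by Quillen's homotopical methods, and Harpaz and Hoang \cite{HH} give a recent
account through the cotangent complex. We build the operad map into the
construction from the start. Thus no perturbation, convergence argument or
spectral sequence is needed, and of homotopical algebra we use only the
lifting property that defines cofibrancy. The operad $Q$ need not be reduced.

\subsection{Plan of the Paper}

Section 2 states the three standard universal properties on which everything
rests. Section 3 proves the main theorem, Theorem \ref{Tm:total}. Section 4
contains the lemmas on resolutions, and Section 5 uses them to prove
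independence of the resolution, Theorem \ref{Tm:indep}. The proofs use no
result of \cite{Laan}. In both cases we check that our brackets are the ones
defined there.

\subsection{Acknowledgements}

The two theorems, and the plan of transporting a differential along a map
like $i$, are due to Van der Laan. Pairing an algebraic structure with a
cocommutative coalgebra goes back to the measurings of Sweedler \cite{Sw};
see Anel and Joyal \cite{AJ} and Le Grignou \cite{LG}. Proposition
\ref{Pp:def} is a coalgebra form of the geometric construction of
\cite{KS,MV2}, and Proposition \ref{Pp:main} is its counterpart for
cooperads, close in spirit to \cite{FTW}. Polynomial forms as a path object
come from Bousfield and Gugenheim \cite{BG} and Hinich \cite{Hin}, and the
homotopy invariance of derivations is an idea of Quillen \cite{Qu}. What we
add is the reduction of the total space, the coinvariants and the morphisms
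to the single Proposition \ref{Pp:main}, and the short route to Theorem
\ref{Tm:indep}.

\section{Operads and Cooperads}

This section fixes notation and contains nothing new.

\subsection{Definitions}

The ground field $k$ has characteristic $0$. Vector spaces are
$\mathbb{Z}$-graded, differentials have degree $+1$, and $V[j]^n=V^{n-j}$.
All signs follow the Koszul rule. A \note{collection} $V$ is a sequence of
graded right $S_n$-modules $V(n)$, $n\geq0$. Maps of collections are
equivariant. We put
\[
\tot V=\bigoplus_nV(n),\quad \tot_SV=\bigoplus_nV(n)_{S_n},\quad
\Hom_S(K,V)=\prod_n\Hom_{S_n}(K(n),V(n)),
\]
with products taken degreewise.

\begin{Cv}
(Co)operads are pseudo (co)operads: they have partial compositions $\circ_i$
or cocompositions $\Delta_i$, and no (co)unit is required. Adjoining a
(co)unit gives the (co)augmented objects used in \cite{Laan}. A unital
operad, such as an endomorphism operad, is regarded as an operad by
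forgetting its unit.
\end{Cv}

A \note{derivation along} an operad morphism $f$ is a homogeneous map of
collections $\theta$ with
$\theta\,\circ_i=\circ_i\,(\theta\otimes f+f\otimes\theta)$. A
\note{coderivation along} a cooperad morphism $f$ satisfies
$\Delta_i\theta=(\theta\otimes f+f\otimes\theta)\Delta_i$, and likewise for
coalgebras. If $f$ is not mentioned, it is the identity. A
\note{differential} is a (co)derivation of degree $1$ and square zero.

\subsection{Free Operads and `Cofree' Cooperads}

A \note{tree} $t$ is rooted, has leaves labelled $1,\dots,n$, and has a
non-empty set of vertices $\mathbf v(t)$, of arbitrary arities. Let $V(t)$ be
the tensor product over $v\in\mathbf v(t)$ of $V$ evaluated on the inputs of
$v$. The free operad and the `cofree' cooperad on $V$ are
\[
TV(n)=\bigoplus_tV(t)_{\Aut(t)},\qquad T'V(n)=\bigoplus_tV(t)^{\Aut(t)},
\]
summed over isomorphism classes of trees with $n$ leaves. Let $\pi:T'V\to V$
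be the projection. A cooperad $X$ has iterated cocompositions
$\Delta_t:X(n)\to X(t)$. It is \note{conilpotent} if every element is killed
by all but finitely many $\Delta_t$.

For a graded vector space $W$, let $S'W=\bigoplus_{r\geq1}S^rW$ be the
symmetric coalgebra, spanned by monomials $w_1\cdots w_r$, with the reduced
unshuffle coproduct. Let $p:S'W\to W$ be the projection.

\begin{Pp}[Getzler and Jones \cite{GJ}, Loday and Vallette \cite{LV}]
\label{Pp:univ}\mbox{}
\begin{enumerate}
\item Let $X$ be a conilpotent cooperad. Every map $X\to V$ of degree $0$
is $\pi e$ for a unique morphism $e:X\to T'V$. The $t$-component of $e$ is
$(\pi e)^{\otimes\mathbf v(t)}\Delta_t$. A coderivation $\theta$ along $e$ is
determined by $\pi\theta$.
\item Every map $S'W\to W'$ of degree $0$ is $pF$ for a unique coalgebra
morphism $F:S'W\to S'W'$. Every homogeneous map $S'W\to W'$ is $p\theta$ for
a unique coderivation $\theta$ along a given $F$.
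\item Let $P$ be an operad. Every map $U\to P$ of degree $0$ extends uniquely
to a morphism $f:TU\to P$. Every homogeneous map $U\to P$ extends uniquely to
a derivation along a given $f$.
\end{enumerate}
\end{Pp}

\section{Operads up to Homotopy}

This section attaches an $L_\infty$-algebra to a pair consisting of a
cooperad and an operad up to homotopy. Two choices of the cooperad give the
main theorem.

\subsection{Definitions}

\begin{Df}
An \note{operad up to homotopy} is a collection $P$ with a differential $\pd$
on $T'(P[-1])$. An \note{$L_\infty$-algebra} is a graded vector space
$\mathfrak g$ with a differential $D$ on $S'(\mathfrak g[-1])$; its brackets
$l_r$ are the restrictions of $pD$ to $S^r$. In both cases a \note{morphism}
is a morphism of the dg cooperads or dg coalgebras. It is a \note{quasi
isomorphism} if its linear part is one. An $L_\infty$-morphism is
\note{strict} if it is $S'$ of a linear map.
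\end{Df}

\subsection{Symmetrization}

Let $K$ be a cooperad concentrated in degree $0$, not necessarily
conilpotent. Give the collection $(S'W\otimes K)(n)=S'W\otimes K(n)$ the
cocompositions $\Delta\otimes\Delta_i$, followed by the interchange of the
middle factors.

\begin{Lm}\label{Lm:tensor}
The collection $S'W\otimes K$ is a conilpotent cooperad.
\end{Lm}
\begin{Pf}
The symmetric groups act on $K$ only, so equivariance is inherited. The other
axioms equate the two orders of cutting a tree with three vertices. They hold
on the factor $K$ by assumption, and on the factor $S'W$ because $\Delta$ is
coassociative and cocommutative. Finally, $\Delta_t$ kills $S^rW\otimes K(n)$
if $t$ has more than $r$ vertices, and only finitely many trees have $n$
leaves and at most $r$ vertices.
\end{Pf}

Now take $W=\Hom_S(K,V)$ for a collection $V$. By Proposition
\ref{Pp:univ}(i) there is a unique morphism of cooperads
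\begin{equation}\label{eq:e}
e:S'W\otimes K\longrightarrow T'V\qquad\text{with}\qquad
\pi e(c\otimes a)=(pc)(a).
\end{equation}
In particular, for any linear map $G$ with values in $S'W$, the composite
$e(G\otimes\id)$ determines $pG$.

\begin{Pp}\label{Pp:main}
Let $\pd$ be a differential on $T'V$.
\begin{enumerate}
\item There is a unique coderivation $D$ of $S'W$ with
$e(D\otimes\id)=\pd e$, and $D^2=0$.
\item Let $f:(T'V,\pd)\to(T'V',\pd')$ and $g:K'\to K$ be morphisms, and let
$W',e',D'$ belong to $K'$ and $V'$. There is a unique coalgebra morphism
$F=F(f,g):S'W\to S'W'$ with $e'(F\otimes\id)=fe(\id\otimes g)$, and
$D'F=FD$.
\item The morphism $F(f,g)$ is functorial in $(f,g)$, and $F(\id,g)$ is the
strict morphism $w\mapsto wg$.
\end{enumerate}
\end{Pp}
\begin{Pf}
(i) Let $D$ be the coderivation with $(pDc)(a)=\pi\pd e(c\otimes a)$; by
(\ref{eq:e}) there is no other choice. The maps $e(D\otimes\id)$ and $\pd e$
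are coderivations along $e$ with the same projection, so they are equal.
Hence $e(D^2\otimes\id)=\pd^2e=0$, and so $pD^2=0$. As $D^2=\frac12[D,D]$ is
a coderivation, it vanishes.

(ii) Let $F$ be the morphism with $(pFc)(a)=\pi fe(c\otimes ga)$, again the
only choice. The maps $e'(F\otimes\id)$ and $fe(\id\otimes g)$ are cooperad
morphisms with the same projection, so they are equal. Hence
\[
e'(D'F\otimes\id)=\pd'fe(\id\otimes g)=f\pd e(\id\otimes g)
=fe(D\otimes g)=e'(FD\otimes\id).
\]
So the coderivations $D'F$ and $FD$ along $F$ have the same projection, and
are equal.

(iii) Functoriality follows from uniqueness. For $f=\id$ the definition of
$F$ reads $(pFc)(a)=(pc)(ga)$.
\end{Pf}

Proposition \ref{Pp:univ}(i) also gives a formula for $e$. Its $t$-component
is
\begin{equation}\label{eq:tree}
e(w_1\cdots w_r\otimes a)_t=\sum_b\pm
\Big(\bigotimes_{v\in\mathbf v(t)}w_{b(v)}\Big)(\Delta_ta),
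\end{equation}
where $b$ runs over the bijections $\mathbf v(t)\to\{1,\dots,r\}$.

\subsection{$L_\infty$-Algebras}

\begin{Tm}[Van der Laan {\cite[Theorems 3.9 and 3.16]{Laan}}]\label{Tm:total}
Let $P$ be an operad up to homotopy.
\begin{enumerate}
\item The space $\tot P$ is an $L_\infty$-algebra. The bracket $l_r$ places
its arguments in all ways on the vertices of all planar trees with $r$
vertices, and applies $\pi\pd$.
\item The brackets descend to $\tot_SP$.
\item Both structures, and the quotient map, are natural for morphisms of
operads up to homotopy. Quasi isomorphisms induce quasi isomorphisms.
\end{enumerate}
The same holds with products over the arities in place of sums.
\end{Tm}
\begin{Pf}
Put $V=P[-1]$. For $n\geq0$, let $\Com(n)=k$, and let $\Ass(n)$ have as basis
the linear orders of $\{1,\dots,n\}$. The linear duals $\Com^*$ and $\Ass^*$
of these operads are cooperads. We treat products first.

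(i) The $S_n$-module $\Ass^*(n)$ is free on the element $\omega_n$ dual to
the standard order. Thus $\Hom_S(\Ass^*,V)=\prod_nV(n)$, and Proposition
\ref{Pp:main}(i) gives the differential. The element $\Delta_t\omega_n$ is
the sum of those choices of an order on the inputs of each vertex that induce
the standard order on the leaves. These are the planar structures of $t$
compatible with its labelling, so (\ref{eq:tree}) gives the stated brackets.

(ii) We have $\Hom_S(\Com^*,V)=\prod_nV(n)^{S_n}$. The dual $g$ of the
morphism $\Ass\to\Com$ sends $1\in\Com^*(n)$ to $\sum_\sigma\omega_n\sigma$.
By Proposition \ref{Pp:main}(iii), the norm map
\[
\prod_nV(n)\longrightarrow\prod_nV(n)^{S_n},\qquad
x\longmapsto\sum_{\sigma\in S_n}x\sigma\quad(x\in V(n)),
\]
is therefore a strict $L_\infty$-morphism. In characteristic $0$ the norm is
the quotient map to the coinvariants followed by an isomorphism. This proves
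the descent.

(iii) Use the morphisms $F(f,\id)$ for $K=\Ass^*$ and $K=\Com^*$. They
commute with $F(\id,g)$ by functoriality. Their linear parts are induced by
that of $f$, and (co)invariants are exact.

For direct sums, suppose $w_j$ is supported in arity $n_j$. By
(\ref{eq:tree}), $e$ vanishes on $w_1\cdots w_r\otimes K(n)$ unless
$n-1=\sum_j(n_j-1)$. So all the maps above preserve the direct sums.
\end{Pf}

\subsection{Examples}

\begin{Rm}
The sum over planar trees in the proof of (i) is the map $i$ of \cite{Laan}:
its component of arity $n$ is $e(-\otimes\omega_n)$. So our brackets are
those of \cite[Remark 3.10]{Laan}.
\end{Rm}

\begin{Ex}
For a dg operad, $\pi\pd$ vanishes on trees with more than two vertices. We
get the commutator of $x\circ y=\sum_ix\circ_iy$ and its descent to
coinvariants, as in Kapranov and Manin \cite{KM}. For $P$ concentrated in
arity $1$ we get the symmetrization of an $A_\infty$-algebra, as in Lada and
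Markl \cite{LM}.
\end{Ex}

\section{Auxiliary Results}

This section prepares the comparison of two resolutions. The arguments are
of a standard kind, and we give them in full.

\subsection{Cofibrant Operads}

A dg operad $M=(TU,\pd)$ is called \note{quasi free}. In the language of
\cite{Laan}, $U=A[1]$ for a cooperad up to homotopy $A$. A dg operad $M$ is
\note{cofibrant} if every dg morphism $M\to Y$ lifts along every surjective
quasi isomorphism $X\to Y$. A \note{resolution} of a dg operad $Q$ is a quasi
isomorphism $\rho:M\to Q$, not necessarily surjective, with $M$ quasi free
and cofibrant.

\begin{Lm}\label{Lm:cof}
If $U(0)=U(1)=0$, then $(TU,\pd)$ is cofibrant.
\end{Lm}
\begin{Pf}
Split $U(n)=U_n'\oplus U_n''$ equivariantly, with $U_n'$ the kernel of the
linear part of $\pd$. Then $\pd$ maps each term of the list
$U_2',U_2'',U_3',U_3'',\dots$ into the suboperad generated by the earlier
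terms. Let $f:TU\to Y$ and $X\to Y$ be as above. In characteristic $0$ we can
choose an equivariant graded section $\lambda:Y\to X$ and an equivariant
contraction $\kappa$ of the kernel. Define a lift $g$ term by term by
$gu=\lambda fu-\kappa(d\lambda fu-g\pd u)$. The argument of $\kappa$ is a
cycle in the kernel, so $dgu=g\pd u$.
\end{Pf}

\subsection{Derivations and Quasi Isomorphisms}

Given a dg morphism $M\to P$, write $\Der(M,P)$ for the complex of
derivations along it, with differential
$\delta\theta=d\theta-(-1)^{|\theta|}\theta\pd$. Fix a dg morphism
$\phi:Q\to P$, and use it to map operads over $Q$ to $P$. A morphism
$f:M\to N$ over $Q$ induces the chain map $f^*:\theta\mapsto\theta f$ from
$\Der(N,P)$ to $\Der(M,P)$.

\begin{Lm}\label{Lm:htpy}
Let $M$ be cofibrant, and let $\rho:N\to Q$ be a surjective quasi
isomorphism. If $f_0,f_1:M\to N$ satisfy $\rho f_0=\rho f_1$, then $f_0^*$
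and $f_1^*$ agree in cohomology.
\end{Lm}
\begin{Pf}
Let $I=\ker\rho$, an acyclic ideal. Let $\Omega=k[s,ds]$ be the polynomial
forms on $[0,1]$, and consider the dg suboperad
$E=1\otimes N+\Omega\otimes I$ of $\Omega\otimes N$. Evaluation at the end
points is a surjection $E\to N\times_QN$. Its kernel
$(\ker\ev_0\cap\ker\ev_1)\otimes I$ is acyclic. So $(f_0,f_1)$ lifts to a dg
morphism $h:M\to E$.

For a cocycle $\theta\in\Der(N,P)$, put $\eta=(\int_0^1\otimes\,\theta)h$.
The map $(\id\otimes\theta)h$ is a derivation along
$(\id\otimes\phi\rho)h=1\otimes\phi\rho f_0$. This morphism has constant
values, and integration commutes with composition with constants. Hence
$\eta\in\Der(M,P)$. Since $\int_0^1d=\ev_1-\ev_0$, we have
$\delta\eta=\theta f_1-\theta f_0$.
\end{Pf}

The next lemma is needed only for resolutions that are not surjective. Let
$Z$ be the contractible dg collection with generators $y$ and $\bar y=\pd y$,
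where $y$ runs through a copy of the graded collection $Q$. It maps onto $Q$
by $y\mapsto y$ and $\bar y\mapsto dy$.

\begin{Lm}\label{Lm:surj}
If $M=(TU,\pd)$ is a resolution of $Q$, then $M'=(T(U\oplus Z),\pd)$ is a
surjective resolution of $Q$. The inclusion $j:M\to M'$ induces a quasi
isomorphism $j^*$.
\end{Lm}
\begin{Pf}
A dg morphism $M'\to X$ is a dg morphism $M\to X$ together with a map of
graded collections $Q\to X$. Both lift along surjective quasi isomorphisms,
so $M'$ is cofibrant. Let $\kappa$ be the derivation of $M'$ that kills $U$
and all $y$, and sends $\bar y$ to $y$. Both $\pd$ and $\kappa$ preserve the
number of vertices decorated by $Z$, and $[\pd,\kappa]$ is multiplication by
this number. So $j$ is a quasi isomorphism. Finally,
$\Der(M',P)=\Der(M,P)\times\Hom_S(Z,P)$ as complexes, and the second factor
is contractible.
\end{Pf}

\section{Cohomology and Deformations}

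This section dualizes Proposition \ref{Pp:main} to obtain the deformation
algebra, identifies the result with that of \cite{Laan}, and compares
resolutions.

\subsection{The Deformation Algebra}

Let $M=(TU,\pd)$ be quasi free and let $\psi:M\to P$ be a dg morphism. Put
$W=\Hom_S(U,P)$, and let $C=k1\oplus S'W$ be the counital symmetric
coalgebra. As $C$ is cocommutative, the spaces $\Hom(C,P(n))$ form an operad
under convolution. A map $m:C\otimes M\to P$ is a \note{measuring} if its
adjoint $M\to\Hom(C,P)$ is a morphism of graded operads. In Sweedler's
notation this says
\begin{equation}\label{eq:meas}
m(c\otimes(x\circ_iy))=\sum(-1)^{|c''||x|}\,
m(c'\otimes x)\circ_im(c''\otimes y).
\end{equation}
By Proposition \ref{Pp:univ}(iii) there is a unique measuring $m=m_M$ with
\[
m(1\otimes u)=\psi(u),\qquad m(c\otimes u)=(pc)(u)\qquad
(u\in U,\ c\in S'W).
\]
By (\ref{eq:meas}), $m(1\otimes-)=\psi$, and for $w\in W$ the map
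$m(w\otimes-)$ is the derivation along $\psi$ that extends $w$. This
identifies $W$ with $\Der(M,P)$.

\begin{Pp}\label{Pp:def}\mbox{}
\begin{enumerate}
\item There is an $L_\infty$-structure on $L_M(P)=W[1]$ whose differential
$D$, extended by $D1=0$, satisfies
\begin{equation}\label{eq:D}
m(D\otimes\id)=dm-m(\id\otimes\pd).
\end{equation}
Its linear part is the differential $\delta$ of $\Der(M,P)$.
\item A dg morphism $f:M\to N$ of quasi free operads over $P$ induces an
$L_\infty$-morphism $L_N(P)\to L_M(P)$ with linear part $f^*$.
\end{enumerate}
\end{Pp}
\begin{Pf}
(i) Let $D$ be the coderivation of $S'W$ for which $(pDc)(u)$ is the right
hand side of (\ref{eq:D}) at $c\otimes u$. Then (\ref{eq:D}) holds on
$S'W\otimes U$, and it holds on $1\otimes U$ because $d\psi=\psi\pd$. Each of
its three terms is adjoint to a derivation along the adjoint of $m$, so it
holds everywhere. Therefore
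\[
m(D^2\otimes\id)=m(D\otimes\id+\id\otimes\pd)^2=d^2m=0.
\]
Restriction to $S'W\otimes U$ gives $pD^2=0$, so $D^2=0$. Restriction of
(\ref{eq:D}) to $W\otimes M$ gives the linear part.

(ii) Let $F$ be the coalgebra morphism with $(pFc)(u)=m_N(c\otimes fu)$,
extended by $F1=1$. The measurings $m_M(F\otimes\id)$ and $m_N(\id\otimes f)$
agree on the generators of $M$, so they are equal. By (\ref{eq:D}) and
$f\pd=\pd f$,
\[
m_M(DF\otimes\id)=dm_N(\id\otimes f)-m_N(\id\otimes\pd f)
=m_N(D\otimes f)=m_M(FD\otimes\id).
\]
Thus $pDF=pFD$, and so $DF=FD$. On linear terms $F$ is $f^*$ by definition.
\end{Pf}

\begin{Rm}\label{Rm:compare}
This is the algebra $L_A(P)$ of \cite{Laan}, where $U=A[1]$. Indeed, let $x$
be a tree $t$ decorated by $U$. By (\ref{eq:meas}),
$m(w_1\cdots w_r\otimes x)$ is a sum over the injections
$\{1,\dots,r\}\to\mathbf v(t)$: apply the $w_j$ at the chosen vertices, apply
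$\psi$ at the others, and compose in $P$. Write $l_r^\psi$ for the brackets.
For $\psi=0$ only bijections contribute, and in general
\begin{equation}\label{eq:twist}
l_r^\psi(w_1,\dots,w_r)=\sum_{q\geq0}\frac1{q!}\,
l_{q+r}^0(\psi|_U,\dots,\psi|_U,w_1,\dots,w_r).
\end{equation}
The sum is finite on each $u\in U$.

In \cite{Laan} the collection $P^A=\Hom(A,P)$ is given the following
operation for a tree $t$: take the $t$-component of $\pd u$, apply the
arguments at the vertices, and compose in $P$. For a single vertex one adds
the differential of $P$. By (\ref{eq:tree}) with $K=\Com^*$, the resulting
brackets on $\prod_nP^A(n)^{S_n}$ are the $l_r^0$. The norm identifies this
algebra with $\prod_nP^A(n)_{S_n}$, as in Theorem \ref{Tm:total}(ii). (It is
the norm, and not the average used in \cite{Laan}, that preserves the
brackets.) Formula (\ref{eq:twist}) is then the perturbation by $\psi$ that
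defines $L_A(P)$.

The same description of $m$ shows that $w\in W^0$ solves the Maurer-Cartan
equation $\sum_{r\geq1}\frac1{r!}l_r^\psi(w,\dots,w)=0$ exactly when
$\psi|_U+w$ extends to a dg morphism $M\to P$.
\end{Rm}

\subsection{Operad Cohomology}

For a dg morphism $\phi:Q\to P$ and a resolution $\rho:M\to Q$, we form
$L_M(P)$ with $\psi=\phi\rho$.

\begin{Tm}[Van der Laan {\cite[Theorems 5.6 and 5.12]{Laan}}]\label{Tm:indep}
Let $\phi:Q\to P$ be a morphism of dg operads, and let $M$ and $N$ be
resolutions of $Q$.
\begin{enumerate}
\item Every dg morphism $f:M\to N$ over $Q$ induces a quasi isomorphism of
$L_\infty$-algebras $L_N(P)\to L_M(P)$. Such an $f$ exists if $N\to Q$ is
surjective.
\item In all cases the $L_\infty$-algebras $L_M(P)$ and $L_N(P)$ are quasi
isomorphic. In particular, their cohomology $H_Q(P)$ does not depend on the
resolution.
\end{enumerate}
\end{Tm}
\begin{Pf}
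(i) The existence of $f$ is the lifting property of $M$. By Proposition
\ref{Pp:def} it remains to show that $f^*$ is a quasi isomorphism. If both
resolutions are surjective, choose $g:N\to M$ over $Q$. Lemma \ref{Lm:htpy},
applied to the pairs $(gf,\id)$ and $(fg,\id)$, shows that $g^*$ is inverse
to $f^*$ in cohomology. In general, extend $f$ by the identity of $Z$ to a
morphism $f':M'\to N'$ of surjective resolutions. Then $f'j=jf$, and Lemma
\ref{Lm:surj} reduces the claim for $f$ to the claim for $f'$.

(ii) There are morphisms $M\to N'\leftarrow N$ over $Q$. Apply (i) to both.
\end{Pf}

\begin{Rm}
Cofibrancy is not listed among the hypotheses of \cite[Theorem 5.12]{Laan},
because quasi free models are taken to be cofibrant there; its proof uses the
lifting property. By Lemma \ref{Lm:cof} the condition is automatic for
generators in arities $\geq2$. In general it cannot be dropped. Let $x$ have
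arity $1$ and degree $1$, and let $M=T(kx)$ with $\pd x=x\circ_1x$. Then $M$
is acyclic, so both $M$ and $0$ map quasi isomorphically to $Q=0$. But
$\Der(M,P)$ is a shift of the complex $P(1)$, whereas $\Der(0,P)=0$.
\end{Rm}

\end{document}
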